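\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb P}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fM}{\mathfrak M}
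\newcommand{\sHom}{\mathcal H\mathit{om}}
\newcommand{\sEnd}{\mathcal E\mathit{nd}}
\newcommand{\sExt}{\mathcal E\mathit{xt}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\PGL}{PGL}

\title[Rank two instantons on cubic fourfolds and fivefolds]{Rank two instanton bundles on cubic fourfolds and fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the pairs $(n,k)$, with $n\ge4$, for which some smooth cubic $n$-fold carries a rank two instanton bundle of charge $k$. On fourfolds every charge $0\le k\le 7$ occurs: on the general member of the Hassett divisor of discriminant $(k+2)(7-k)$ if $k\le 6$, and on the general cubic fourfold if $k=7$. In particular, the general cubic fourfold is Steiner-Pfaffian. Charge $7$ also occurs on some smooth cubic fivefolds, and five is the largest dimension of a smooth non-linear Steiner-Pfaffian hypersurface. The bundles are obtained by deforming sheaves on the Segre cubic fivefold and on its hyperplane sections.
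\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\bP^N$ be a complex projective variety of dimension $n\ge3$. A coherent sheaf $\cE$ on $X$ is Ulrich when its twists $\cE(-1),\dots,\cE(-n)$ have no cohomology. Eisenbud and Schreyer \cite{ES} used such sheaves to obtain determinantal and Pfaffian equations. They do not exist on every variety \cite{Ang}. On hypersurfaces they do, and there the problem is to know how small their rank can be.

Antonelli and Casnati \cite{AC1} weakened the definition by allowing two of these cohomology groups to survive. The sheaf $\cE$ is an \emph{instanton of charge $k$} if
\begin{equation}\label{instanton}
h^1(\cE(-1))=h^{n-1}(\cE(-n))=k
\end{equation}
and all the other groups $H^i(\cE(-j))$ with $1\le j\le n$ vanish. Up to a twist, this extends the classical notion on $\bP^3$ and its analogues on Fano threefolds \cite{Fae,Kuz}.

Rank two instantons on a smooth hypersurface $X\subset\bP^{n+1}$ of degree $d$ have a concrete meaning. By \cite{AC2}, a rank two instanton bundle of charge $k$ is the same as the cokernel of a skew-symmetric map $\varphi\colon\cF(-1)\to\cF^\vee$ whose Pfaffian defines $X$, where $\cF$ is a Steiner bundle
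\[
0\to\cO_{\bP^{n+1}}(-1)^{\oplus k}\to\cO_{\bP^{n+1}}^{\oplus 2d+3k}\to\cF\to0.
\]
One then calls $X$ \emph{Steiner-Pfaffian}. For $k=0$ these are the linear Pfaffians of \cite{Bea}.

On a cubic threefold the charge can be arbitrarily large \cite{Fae}. From dimension four on, rank two bundles are scarce. For instance, a general hypersurface of degree at least $3$ in $\bP^5$ has no indecomposable rank two bundle without intermediate cohomology \cite{MRR}. Casnati, Faenzi and Galluzzi \cite{CFG} showed that a rank two instanton bundle $\cE$ on a smooth cubic fourfold has charge $k\le7$, and that $c_2(\cE)$ and the square of the hyperplane class $h$ span a lattice of discriminant
\[
\delta(k)=(k+2)(7-k),\qquad\text{that is,}\quad 14,\ 18,\ 20,\ 20,\ 18,\ 14,\ 8,\ 0.
\]
So for $k\le6$ the cubic lies in the Hassett divisor $\cC_{\delta(k)}$ of \cite{Has}. Existence on the general member of this divisor is classical for $k=0$, and was proved in \cite{CFG} for $k=1,2$. Examples with $k=3,4$ come from projected Del Pezzo surfaces of degree $k+5$, see \cite{AC2}. As smooth Del Pezzo surfaces have degree at most $9$, that method stops there, and the existence of a single example with $k=5$, $6$ or $7$ is left open in \cite[\S5]{CFG}. The last value is the most interesting one, being the only charge allowed on a non-special cubic.

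Our first result says that the discriminant is the only constraint on a general cubic. Following \cite{CFG}, we call an instanton $\cE$ on a cubic fourfold \emph{unobstructed} if $\Ext^2(\cE,\cE)$ is one-dimensional.

\begin{theorem}\label{thm4}
Let $Y$ be a general cubic fourfold in $\cC_{\delta(k)}$ if $0\le k\le6$, and a general cubic fourfold if $k=7$. Then $Y$ carries a $k$-dimensional family of unobstructed rank two instanton bundles of charge $k$. In particular, the general cubic fourfold is Steiner-Pfaffian.
\end{theorem}

Here \emph{general} refers to a dense Zariski open set. The bundles of charge $7$ are stable, with $c_1(\cE(-1))=0$ and $c_2(\cE(-1))=3h^2$.

The Pfaffian of a skew-symmetric map is singular where the corank is at least $4$, and this is a condition of codimension $6$. For this reason smooth Steiner-Pfaffians are not expected beyond dimension four, see \cite[\S1]{CFG}. The five-dimensional quadric is an exception, thanks to the $G_2$-homogeneous Cayley bundle \cite{Ott}. Our second result is that cubics provide another one, which has moduli.

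\begin{theorem}\label{thm5}
There are smooth cubic fivefolds $X$ carrying a rank two instanton bundle $\cE$ of charge $7$. The space of such pairs $(X\subset\bP^6,\cE)$ has a generically smooth component of dimension $62$, that is, of dimension $14$ up to projective equivalence.
\end{theorem}

A Riemann-Roch computation shows that one cannot go further.

\begin{theorem}\label{thm6}
A rank two instanton bundle on a smooth cubic fivefold has charge $7$. A smooth hypersurface of degree $d\ge2$ and dimension $n\ge6$ carries no rank two instanton bundle.
\end{theorem}

Together with the bound of \cite[Corollary 3.5]{CFG}, these theorems solve the existence problem for cubics.

\begin{corollary}
Let $n\ge4$. Some smooth cubic $n$-fold carries a rank two instanton bundle of charge $k$ if and only if either $n=4$ and $0\le k\le7$, or $(n,k)=(5,7)$.
\end{corollary}

On threefolds, a standard way to raise the charge is to take the kernel of a surjection onto a line bundle on a line, and then to deform it to a vector bundle, see \cite{Fae}. We apply the same idea to linear spaces of codimension two. In dimension five this forces the cubic to be singular, so the variety and the sheaf have to be smoothed together, and one needs a configuration in which every singular point is accounted for. The Segre cubic fivefold provides it. We show that this cubic is a linear Pfaffian, whose cokernel sheaf is singular at $14$ of the $35$ nodes. We also find seven $3$-dimensional linear spaces, each through two of these $14$ points, whose pairwise intersections are the other $21$ nodes. The elementary transformation along the seven spaces has unobstructed deformations, and a general one removes all singularities. Theorem \ref{thm4} follows by restricting to a hyperplane and applying the semiregularity theorem of \cite{BF}. No computer calculation is used.

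The paper is organized as follows. In \S\ref{s:background} we collect the deformation theory we need. In \S\ref{s:segre} we describe the Segre cubic and construct the initial sheaf. Theorem \ref{thm5} is proved in \S\ref{s:five}, Theorem \ref{thm4} in \S\ref{s:four} and Theorem \ref{thm6} in \S\ref{s:higher}.

\section{Background}\label{s:background}

\subsection{Notation and conventions}

We work over $\bC$ and write $h$ for the hyperplane class. For triples $x,y$ of elements of a ring and a triple $u$ of elements of a module, we use the dot and cross products, and the identity
\begin{equation}\label{cross}
y\times(x\times u)=(y\cdot u)\,x-(x\cdot y)\,u.
\end{equation}
We write $[x]$ for the skew-symmetric matrix of $u\mapsto x\times u$. For a $3\times3$ matrix $C$ one has
\begin{equation}\label{pfblock}
\Pf\begin{pmatrix}[x]&C\\-C^T&[y]\end{pmatrix}=\pm\,(\det C-x^TCy).
\end{equation}

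By semicontinuity and the constancy of Euler characteristics, being an instanton of charge $k$ is an open condition in flat families. A rank two instanton bundle on a smooth hypersurface of degree $d\ge2$ and dimension $n\ge3$ has $c_1=(d-1)h$ and is slope-stable \cite[Remark 2.5 and Lemma 3.1]{CFG}.

\subsection{Reminder on deformations of pairs}\label{ss:pairs}

Let $X\subset\bP=\bP^{n+1}$ be an integral cubic with equation $f$, and let $\cE\neq0$ be a torsion-free sheaf on $X$. A deformation of the pair $(X,\cE)$ over a local Artin $\bC$-algebra $A$ consists of a deformation $X_A\subset\bP_A$ of $X$ and an $A$-flat $\cO_{X_A}$-module deforming $\cE$. The same definition applies on open subsets and over local rings of $\bP$. The pairs with $\cE$ simple are parametrized by an algebraic space $\fM_n$, locally of finite type over $|\cO_\bP(3)|$, see \cite[Theorem 7.4]{AK}.

Let $\cD$ be the sheaf of classes of local first order deformations of the pair. Multiplication by $f$ on a self-extension of $\cE$ defines a map $\sExt^1_\bP(\cE,\cE)\to\sEnd(\cE)(3)$, and $\cD$ is the preimage of the scalars. So $\cD$ is coherent and there is an exact sequence
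\[
0\to\sExt^1_X(\cE,\cE)\to\cD\to\cO_X(3),
\]
in which a deformation with equation $f+tg$ is sent to $g$. A vector field $\theta$ moves the pair by the automorphism $1+t\theta$. This defines an $\cO_\bP$-linear map $\rho\colon\cT_\bP\to\cD$, and we put
\[
\cK=\operatorname{im}(\rho),\qquad\cQ=\coker(\rho).
\]

\begin{lemma}\label{localglobal}
Assume that the deformations of $(X,\cE)$ over each local ring of $\bP$ are unobstructed and that $H^1(\cD)=H^2(\sEnd(\cE))=0$. Then the deformations of $(X,\cE)$ are unobstructed, and their tangent space $T$ fits into
\[
0\to H^1(\sEnd(\cE))\to T\to H^0(\cD)\to0.
\]
\end{lemma}

\begin{proof}
Let $A'\to A$ be a surjection with one-dimensional kernel and fix a deformation over $A$. It lifts on small affine open sets. On such a set, the classes of liftings of the sheaf as a module on $\bP_{A'}$ form a torsor under $\sExt^1_\bP(\cE,\cE)$. Those killed by some lifting of the equation form a torsor under $\cD$, and they determine the lifted hypersurface. The automorphisms of a lifting are the sections of $\sEnd(\cE)$.

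Since $H^1(\cD)=0$, the local liftings can be chosen to be isomorphic on overlaps. The failure of the cocycle condition is then a class in $H^2(\sEnd(\cE))=0$, so they glue. The same argument over the dual numbers gives the sequence.
\end{proof}

\subsection{Reminder on semiregularity}

Let $\cG$ be a coherent sheaf on a smooth projective variety $Y$, with Atiyah class $\At(\cG)$. Consider the map
\[
\sigma^\cG\colon\Ext^2_Y(\cG,\cG)\to H^3(\Omega_Y),\qquad\alpha\mapsto\Tr(\At(\cG)\circ\alpha).
\]
The following statement is taken from \cite[\S4, and Theorem 5.1 with its proof]{BF}.

\begin{theorem}[Buchweitz-Flenner]\label{BF}\leavevmode
\begin{enumerate}[label=\roman*)]
\item The map $\sigma^\cG$ sends the obstruction to extending $\cG$ along $\kappa\in H^1(\cT_Y)$ to $\kappa\lrcorner\ch_2(\cG)$, up to a non-zero constant.
\item Assume that $\sigma^\cG$ is injective. If $\ch_2(\cG)$ stays of type $(2,2)$ in a deformation of $Y$ over a smooth analytic germ $S$, then $\cG$ extends to an $S$-flat coherent sheaf on this deformation.
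\end{enumerate}
\end{theorem}

If $Y$ is a smooth cubic fourfold, then $H^3(\Omega_Y)\simeq\bC$, the Kodaira-Spencer map $g\mapsto\kappa_g$ from $H^0(\cO_Y(3))$ to $H^1(\cT_Y)$ is surjective, and Macaulay duality in the Jacobian ring says that
\begin{equation}\label{perfect}
H^1(\cT_Y)\otimes H^{2,2}_{\mathrm{prim}}(Y)\to H^3(\Omega_Y)\quad\text{is a perfect pairing.}
\end{equation}

\section{A Pfaffian representation of the Segre cubic fivefold}\label{s:segre}

\subsection{The cubic and its nodes}

Take coordinates $\xi_a$ on $\bP^7$, indexed by $a\in\bZ/7\cup\{\infty\}$. The Segre cubic fivefold is
\[
X=\Big\{\sum\xi_a=\sum\xi_a^3=0\Big\}\subset\bP^6.
\]
The next lemma is known, see for instance \cite{Cat}. We include the short proof.

\begin{lemma}\label{nodes}
The singular locus $\Sigma$ of $X$ consists of $35$ ordinary double points, which impose independent conditions on cubics. The variety $X$ is locally factorial and $\Pic(X)=\bZ h$.
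\end{lemma}

\begin{proof}
A point is singular when all $\xi_a^2$ agree, so it is represented by a vector $e$ with four entries $1$ and four entries $-1$. This vector is isotropic for the form $\sum e_a\xi_a^2$, and $e^\perp=\{\sum\xi_a=0\}$. The tangent cone is given by the induced form on $e^\perp/e$, which is non-degenerate. Let $l$ be the sum of the four coordinates with $e_a=1$. It takes the value $4$ at $e$ and the values $0,\pm2$ at the other nodes. So the cubic $l(l^2-4\xi_0^2)$ vanishes at every node except $e$. The last assertion follows from Grothendieck's factoriality and Lefschetz theorems.
\end{proof}

\subsection{The Pfaffian and the seven linear spaces}

Let $\zeta$ be a primitive seventh root of unity. Introduce coordinates $s,p_i,q_i$ on $\bP^6$, with $i\in\bZ/3$, by
\[
\xi_\infty=-\frac{7s}2,\qquad\xi_a=\frac s2+\sum_i\big(\zeta^{2^ia}p_i+\zeta^{-2^ia}q_i\big)\quad(a\in\bZ/7).
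\]
Summing over $a$ kills the monomials of non-zero weight, and one finds $\sum\xi_a^3=21f$, where
\[
f=-2s^3+s\sum_ip_iq_i+2(p_0p_1p_2+q_0q_1q_2)+\sum_i(p_i^2q_{i+1}+q_i^2p_{i+1}).
\]
Set
\[
B=\begin{pmatrix}-s&q_0&p_2\\p_0&-s&q_1\\q_2&p_1&-s\end{pmatrix},\qquad
M=\begin{pmatrix}[q]&2B\\-2B^T&-2[p]\end{pmatrix}.
\]
Then $f=2\det B+q^TBp$, so $\Pf(M)=\pm4f$ by \eqref{pfblock}. With $W=\bC^6$, we define $\cU$ by
\begin{equation}\label{resU}
0\to W^\vee\otimes\cO_{\bP^6}(-1)\xrightarrow{M}W\otimes\cO_{\bP^6}\to\cU\to0.
\end{equation}
This is an Ulrich sheaf of rank two on $X$. In particular it is maximal Cohen-Macaulay, hence reflexive. It is locally free where $M$ has rank $4$, that is, outside the subscheme $Z$ defined by the $4\times4$ Pfaffians of $M$. The support of $Z$ is contained in $\Sigma$.

For $a\in\bZ/7$, consider the linear space of dimension three
\[
P_a=\big\{\zeta^{2^ia}p_i+\zeta^{-2^ia}q_i=s,\ \ i=0,1,2\big\}.
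\]
In the original coordinates it is given by $\xi_\infty+\xi_a=0$ and $\xi_{a+j}+\xi_{a-j}=0$ for $j\neq0$.

\begin{proposition}\label{config}
The spaces $P_a$ are contained in $X$, and the following assertions hold.
\begin{enumerate}[label=\roman*)]
\item For $a\ne b$, the spaces $P_a$ and $P_b$ meet transversally at a single point $z_{ab}$, which lies on no other $P_c$.
\item The scheme $Z$ consists of $14$ reduced points. Each of them lies on exactly one $P_a$, and each $P_a$ contains two of them.
\item The set $\Sigma$ is the disjoint union of $Z$ and the $21$ points $z_{ab}$.
\item We have $\sHom(\cU,\cO_{P_a}(1))\simeq\cO_{P_a}^{\oplus2}$, and a general map $\cU\to\cO_{P_a}(1)$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $p_i\mapsto\zeta^{2^i}p_i$, $q_i\mapsto\zeta^{-2^i}q_i$ permutes the $P_a$ cyclically. It transforms $M$ into $DMD$, where $D=\operatorname{diag}(\zeta,\zeta^2,\zeta^4,\zeta^{-1},\zeta^{-2},\zeta^{-4})$. So assertions about a single $P_a$ may be checked on $P_0=\{p_i+q_i=s\}$.

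A vector $(\alpha_i;\beta_i)$ lies in the kernel of $M$ when, for all $i$,
\begin{align*}
q_{i+1}\alpha_{i+2}-q_{i+2}\alpha_{i+1}+2(-s\beta_i+q_i\beta_{i+1}+p_{i+2}\beta_{i+2})&=0,\\
-s\alpha_i+p_i\alpha_{i+1}+q_{i+2}\alpha_{i+2}+p_{i+1}\beta_{i+2}-p_{i+2}\beta_{i+1}&=0.
\end{align*}
Substituting $q_i=s-p_i$, one sees that on $P_0$ these equations are satisfied by
\[
w=(s+p_i;\,-p_{i+1}),\qquad w'=(2q_{i+1};\,-s-q_i).
\]
The vector $w$ vanishes nowhere on $P_0$. Hence $P_0\subset X$, and $w,w'$ define maps $\cU\to\cO_{P_0}(1)$, the first of which is surjective.

Suppose that $\lambda w+\mu w'=0$ at some point of $P_0$, with $(\lambda,\mu)\ne0$. Then $\lambda p_i-2\mu p_{i+1}$ and $\lambda p_{i+1}-\mu p_i$ do not depend on $i$. If $p$ had a non-zero component along an eigenvector of the cyclic shift with eigenvalue $\omega\ne1$, we would get $\lambda=2\mu\omega$ and $\mu=\lambda\omega$, which is impossible. So $p_0=p_1=p_2$. On this line the dependence condition reads $(s+p_0)(s+q_0)=2p_0q_0$, that is, $p_0q_0=2s^2$. Therefore $w$ and $w'$ are dependent exactly at the two points
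\[
z^\pm:\qquad s=2,\quad p_i=1\pm\sqrt{-7},\quad q_i=1\mp\sqrt{-7}.
\]
These points belong to $Z$. Otherwise $(w,w')\colon\cU|_{P_0}\to\cO_{P_0}(1)^{\oplus2}$ would be, near one of them, a map of rank two bundles on a threefold whose determinant has an isolated zero.

For each $i$, the equations of $P_a$ and $P_b$ determine $p_i$ and $q_i$ in terms of $s$. So $P_a\cap P_b$ is a reduced point, at which $s\ne0$. It is a singular point of $X$, since the tangent spaces of $P_a$ and $P_b$ span that of $\bP^6$. Now observe that, for $s\neq0$, the equation $tp_i+t^{-1}q_i=s$ has at most two solutions $t$. This completes the proof of i). Applied to $t=\zeta^a,\zeta^{2a},\zeta^{4a}$, it also shows that $z^\pm\notin P_a$ for $a\ne0$.

Hence the translates of $z^\pm$ are $14$ distinct points of $Z$. As $Z$ is a finite section by a $\bP^6$ of the Grassmannian $G(2,6)\subset\bP^{14}$, it has length $14$. This gives ii), and iii) follows because $14+21=35$.

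Finally, $\sHom(\cU,\cO_{P_0}(1))$ is the kernel of a map of vector bundles on $P_0$, so it is reflexive. The sections $w,w'$ form a basis of it outside $z^\pm$, hence everywhere. This proves iv).
\end{proof}

Near a point of $Z$ the matrix $M$ is congruent to the sum of an invertible $2\times2$ block and a $4\times4$ block $M'$ vanishing at the point. Since $\Pf(M')$ defines an ordinary double point, the six entries of $M'$ form a regular system of parameters.

\begin{lemma}\label{endU}
We have $h^0(\sEnd(\cU))=1$ and $h^1(\sEnd(\cU))=h^2(\sEnd(\cU))=0$.
\end{lemma}

\begin{proof}
The $4\times4$ Pfaffians of $M$ define a surjection $\wedge^2\cU\to\cI_{Z|X}(2)$, which is an isomorphism outside $Z$. It is an isomorphism along $Z$ as well. Indeed, there $\wedge^2\cU$ is the quotient of $\wedge^2\bC^4\otimes\cO_{\bP^6}$ by the submodule generated by $\mathfrak{gl}_4\cdot M'$. Write $M'=\sum m_ib_i$ in a basis $(b_i)$ which is orthonormal for the Pfaffian. Since $\mathfrak{gl}_4=\mathfrak{so}_6\oplus\bC$, the relations are $m_ib_j-m_jb_i$ and $\sum m_ib_i$, and these present the maximal ideal of $X$.

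In particular $c_1(\cU(-1))=0$. As $H^0(\cU(-1))=0$, Lemma \ref{nodes} shows that $\cU$ is stable, hence simple.

The tensor square of the resolution \eqref{resU}, twisted by $\cO(1)$, is the sum of two complexes on $\bP^6$, placed in degrees $-2,-1,0$:
\begin{align*}
L^+&:\quad\wedge^2W^\vee\otimes\cO(-1)\to W^\vee\otimes W\otimes\cO\to S^2W\otimes\cO(1),\\
L^-&:\quad S^2W^\vee\otimes\cO(-1)\to W^\vee\otimes W\otimes\cO\to\wedge^2W\otimes\cO(1).
\end{align*}
They are exact in degree $-2$. Let $\cA^\pm$ be their cohomology sheaves in degree $-1$. Then $\cA^+\oplus\cA^-$ is the kernel of $M\colon\cU^{\oplus6}\to\cU(1)^{\oplus6}$, which is $\sEnd(\cU)$ because $M^T=-M$. The hypercohomology of $L^\pm$ is computed by its complex of global sections, and $H^0(\cA^\pm)=\mathbb H^{-1}(L^\pm)$.

At a general point of $X$, the complex $L^+$ is homotopy equivalent to the exact sequence $\wedge^2\cO^2\to\cO^2\otimes\cO^2\to S^2\cO^2$ with both maps multiplied by $f$. So $\cA^+$ has rank one on $X$. Being reflexive, it is a twist of $\cO_X$, and thus $H^1(\cA^+)=H^2(\cA^+)=0$. The identity in $W^\vee\otimes W$ is a cycle of $L^+$, so $H^0(\cA^+)\ne0$. Since $\cU$ is simple, $H^0(\cA^-)=0$.

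Hence $\mathbb H^0(L^-)$ has dimension $105-36=69$. The cohomology sheaf of $L^-$ in degree $0$ is $(\wedge^2\cU)(1)$, so we get
\[
0\to H^1(\cA^-)\to\mathbb H^0(L^-)\to H^0(\cI_{Z|X}(3))\to H^2(\cA^-)\to0.
\]
The Grassmannian is arithmetically Cohen-Macaulay, so the Pfaffians generate the homogeneous ideal of $Z$ and the middle map is onto. Its target has dimension $83-14=69$ by Lemma \ref{nodes}, so it is bijective.
\end{proof}

\subsection{An instanton sheaf of charge seven}

Choose general maps $\psi_a\colon\cU\to\cO_{P_a}(1)$. By Proposition \ref{config}, each of them is surjective, and $\psi_a,\psi_b$ are independent linear forms on the fibre of $\cU$ at $z_{ab}$. So we can define $\cE$ by the exact sequence
\begin{equation}\label{defE}
0\to\cE\to\cU\xrightarrow{(\psi_a)}\bigoplus_{a\in\bZ/7}\cO_{P_a}(1)\to0.
\end{equation}
Since $\cU$ is Ulrich, the cohomology of line bundles on $\bP^3$ shows that $\cE$ is an instanton sheaf of charge $7$.

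In local statements, $R$ denotes the local ring of the ambient projective space at a point $z\in X$, and $f$ denotes a suitable local equation of $X$.

\begin{lemma}\label{types}
At each point $z\in X$, the pair $(X,\cE)$ is of one of the following types.
\begin{enumerate}
\item[\rm(O)] The point $z$ lies on no $P_a$, the cubic is smooth at $z$ and $\cE$ is free.
\item[\rm(A)] The point $z$ lies on exactly one space $P=P_a$. There are $x,y\in R^3$ such that $y$ generates the ideal of $P$, $f=x\cdot y$ and $\cE\simeq\coker(y\colon\cO_X\to\cO_X^{\oplus3})$. Moreover, either $x=(0,0,1)$, or $(x,y)$ is a regular system of parameters.
\item[\rm(B)] The point $z$ lies on exactly two spaces $P$ and $P'$. There is a regular system of parameters $(x,y)$ such that $P=\{x=0\}$, $P'=\{y=0\}$, $f=x\cdot y$ and $\cE\simeq\cI_{P|X}\oplus\cI_{P'|X}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first case is clear. If $z\in P$ is a smooth point of $X$, then $\cE\simeq\cI_{P|X}\oplus\cO_X$. We obtain (A) by taking generators $y=(y_1,y_2,f)$ of the ideal of $P$.

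Let $z\in Z\cap P_a$. The map $\psi_a$ is a vector in the kernel of $M'|_{P_a}$ which is non-zero at $z$. Take a lifting of it as the last vector of a basis. Then
\begin{equation}\label{Mprime}
M'=\begin{pmatrix}[x]&y\\-y^T&0\end{pmatrix},\qquad f=x\cdot y,
\end{equation}
where $y$ vanishes on $P_a$. As $(x,y)$ is a regular system of parameters, $y$ generates the ideal of $P_a$. The module $\cU$ has generators $u=(u_1,u_2,u_3)$ and $u_4$, with relations
\begin{equation}\label{spinor}
x\times u+yu_4=0,\qquad y\cdot u=0,
\end{equation}
and $\psi_a(u)=0$, $\psi_a(u_4)=1$. The kernel of $\psi_a$ is generated by $u$ and $yu_4$, hence by $u$. So $\coker(y)$ surjects onto $\cE$. Now $\coker(y)$ has projective dimension one and is locally free in codimension one, so it is torsion-free of rank two. Hence the surjection is an isomorphism.

At $z_{ab}$, choose equations $x$ of $P_a$ and $y$ of $P_b$. Then $f\in(x)\cap(y)=(x)(y)$, so $f=x^TCy$. The matrix $C$ is invertible because the double point is ordinary, and we replace $y$ by $Cy$. The sheaf $\cU$ is free, and liftings of $\psi_a,\psi_b$ form a basis of its dual. This gives (B).
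\end{proof}

\begin{lemma}\label{endE}
There is an exact sequence
\[
0\to\sEnd(\cE)\to\sEnd(\cU)\to\bigoplus_a\cO_{P_a}\to0.
\]
Consequently $\cE$ is simple, $h^1(\sEnd(\cE))=7$ and $h^2(\sEnd(\cE))=0$.
\end{lemma}

\begin{proof}
Complete $\psi_a$ to a basis $\psi_a,\psi'_a$ of $\sHom(\cU,\cO_{P_a}(1))$. For a local endomorphism $\phi$ of $\cU$, let $c_a(\phi)\in\cO_{P_a}$ be the coefficient of $\psi_a'$ in $\psi_a\circ\phi$. Since $\cU=\cE^{\vee\vee}$, the endomorphisms of $\cE$ are the endomorphisms of $\cU$ that preserve $\cE$. These are the $\phi$ such that $c_a(\phi)=0$ for all $a$.

It remains to see that $(c_a)$ is surjective. Where $\cU$ is free, the one or two relevant maps $c_a$ are, up to units, distinct off-diagonal entries of a $2\times2$ matrix. At a point of $Z$, use \eqref{spinor} and define $\phi(u)=xu_4$, $\phi(u_4)=0$. This respects the relations. The vectors $\psi_a\circ\phi=(x,0)$ and $\psi_a=(0,1)$ form a basis of the kernel of $M'|_{P_a}$, so $c_a(\phi)$ is a unit. The last assertion now follows from Lemma \ref{endU}.
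\end{proof}

\section{Rank two instanton bundles on smooth cubic fivefolds}\label{s:five}

The first two subsections will also be needed for fourfolds, so we work there in the following setting. The variety $X\subset\bP^{n+1}$ is a cubic with $n\in\{4,5\}$, and the $P_a\subset X$ are finitely many linear spaces of dimension $n-2$. The sheaf $\cE$ is the kernel of a surjection $\cU\to\bigoplus\cO_{P_a}(1)$, where $\cU$ is a rank two bundle with $c_1=2h$ on the smooth locus of $X$. We assume that every point is of type (O), (A) or (B). We use the notation of \S\ref{ss:pairs} and put $\cN_{P|X}=\sHom(\cI_{P|X},\cO_P)$.

\subsection{Local deformations}

At a point of type (O), the deformations of the pair are unobstructed and $\cD=\cK=\cO_X(3)$. We turn to the other two types.

\begin{lemma}\label{typeA}
Let $z$ be a point of type {\rm(A)}.
\begin{enumerate}[label=\roman*)]
\item The deformations of the pair at $z$ are the modules $\coker(\tilde y)$ on $\{\tilde f=0\}$, where $\tilde y$ and $\tilde f$ are arbitrary liftings of $y$ and $f$. In particular they are unobstructed.
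\item Writing $\tilde y=y+t\eta$ and $\tilde f=f+tg$ identifies $\cD_z$ with the module of pairs $(\eta,g)\in\cO_P^{\oplus3}\oplus\cO_X$. We have $\rho(\theta)=(\theta(y),\theta(f))$, and the map
\[
\varepsilon(\eta,g)=(g-x\cdot\eta)|_P
\]
induces an isomorphism $\cQ_z\simeq\cO_P$.
\item We have $\cK_z\cap\sExt^1_X(\cE,\cE)_z\simeq\cN_{P|X}$. If $\theta$ is tangent to $X$, then $\rho(\theta)$ corresponds to the normal component of $\theta$ along $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The resolution $0\to\cO_X\to\cO_X^{\oplus3}\to\cE\to0$ lifts to any flat deformation, and any lifting of its first map has flat cokernel. This gives i). The resolution also gives $\sExt^1_X(\cE,\cE)=\cE/(y)\cE=\cO_P^{\oplus3}$, and the map $\cD\to\cO_X$ is split by setting $\eta=0$. The descriptions of $\cD_z$ and $\rho$ follow.

The map $\varepsilon$ is onto, and $\varepsilon\circ\rho=0$ by the Leibniz rule. Suppose that $\varepsilon(\eta,g)=0$. As $y$ is part of a regular system of parameters, we may subtract some $\rho(\theta)$ and assume $\eta=0$. Then $g=b\cdot y$ with $b\in R^3$, and $(0,g)=\rho(\theta)$, where $\theta=g\,\partial_{y_3}$ if $f=y_3$ and $\theta=b\cdot\partial_x$ if $z$ is a node. This proves ii). Assertion iii) follows, since $\cN_{P|X}=\{\eta\in\cO_P^{\oplus3}\mid x\cdot\eta=0\}$.
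\end{proof}

At a point of type (B) the sheaf has infinite projective dimension, so we write down its deformations by hand. Let $A$ be a local Artin algebra with maximal ideal $\mathfrak m_A$. Take liftings $\tilde x,\tilde y$ of $x,y$ to $R\otimes A$, and elements $e,e'\in R\otimes\mathfrak m_A$. Consider the $R\otimes A$-module generated by two triples $u,v$, with relations
\begin{equation}\label{model}
\tilde x\times u=e\,v,\qquad\tilde y\cdot u=0,\qquad\tilde y\times v=e'u,\qquad\tilde x\cdot v=0.
\end{equation}
By \eqref{cross}, it is killed by
\[
\tilde f=\tilde x\cdot\tilde y+ee'.
\]

\begin{lemma}\label{typeB}
Let $z$ be a point of type {\rm(B)}.
\begin{enumerate}[label=\roman*)]
\item The deformations of the pair at $z$ are the modules \eqref{model} on $\{\tilde f=0\}$. In particular they are unobstructed.
\item We have $\cQ_z\simeq\cO_P\oplus\cO_{P'}$. The class of the first order deformation with $e=tb$ and $e'=tb'$ is $(b|_P,b'|_{P'})$.
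\item We have $\cK_z\cap\sExt^1_X(\cE,\cE)_z\simeq\cN_{P|X}\oplus\cN_{P'|X}$. If $\theta$ is tangent to $X$, then $\rho(\theta)$ corresponds to the two normal components of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I=(x)/(f)$ and $I'=(y)/(f)$. Over $R$, the module $I$ has generators $u=x$ and the four relations $x\times u$, $y\cdot u$. The syzygies among these relations are generated by $x\cdot(x\times u)=0$. Indeed, substituting $x\in R^3$ for $u$ in a syzygy shows that the coefficient of $y\cdot u$ vanishes, and one concludes with the Koszul complex. This syzygy lifts to
\[
\tilde x\cdot(\tilde x\times u-ev)+e\,(\tilde x\cdot v)=0.
\]
The same holds for $I'$, so \eqref{model} is a flat deformation of $I\oplus I'$.

We now compute $\cD_z$. The splitting of $\cE$ gives
\[
\cD_z=\cD^{\mathrm{diag}}\oplus\Ext^1_X(I,I')\oplus\Ext^1_X(I',I),
\]
where $\cD^{\mathrm{diag}}$ consists of the deformations that preserve the splitting. It contains $\cK_z$.

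\emph{The off-diagonal part.} By Gorenstein duality, $\Ext^1_X(I,\cO_X)=\Ext_X^2(\cO_P,\cO_X)\simeq\cO_P$. The module presented by \eqref{spinor} is an extension of $I$ by $\cO_Xu_4$. It is maximal Cohen-Macaulay, being the cokernel of \eqref{Mprime}, so its class generates $\Ext^1_X(I,\cO_X)$.

Next, $I\otimes\cO_{P'}$ is the maximal ideal of the three-dimensional regular ring $\cO_{P'}$. Its dual is generated by the inclusion, so $\Hom(I,\cO_X)\to\Hom(I,\cO_{P'})$ is onto. Hence the map $\Ext^1_X(I,I')\to\Ext^1_X(I,\cO_X)$ is injective. The inclusion $I'\subset\cO_X$ sends $v$ to $y$, so this map takes the deformation $e=t$, $e'=0$ to the above generator, up to sign. Thus $\Ext^1_X(I,I')\simeq\cO_P$, with this deformation as a generator. The group $\Ext^1_X(I',I)$ is treated symmetrically.

\emph{The diagonal part.} Consider a first order deformation of $I$ killed by $f+tg$. In it we have $x\times u=t\alpha$ and $y\cdot u=t\beta$, with $\alpha\in I^3$ and $\beta\in I$. From \eqref{cross} we get $-gu=\beta x-y\times\alpha$. As $u$ is a minimal system of generators, $g$ lies in the maximal ideal $(x,y)$, which is the Jacobian ideal of $f$. So, modulo $\cK_z$, every element of $\cD^{\mathrm{diag}}$ lies in $\Ext^1_X(I,I)\oplus\Ext^1_X(I',I')$.

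Since $\Hom(I,I)=\Hom(I,\cO_X)=\cO_X$, there is an exact sequence
\[
0\to\cN_{P|X}\to\Ext^1_X(I,I)\to\Ext^1_X(I,\cO_X)\simeq\cO_P.
\]
The last map vanishes at the generic point of $P$, where $I$ is a complete intersection, so it is zero. Thus $\Ext^1_X(I,I)=\cN_{P|X}$. By the Koszul complex of $y$, this module is generated by the normal components of the vector fields $y_i\partial_{x_j}-y_j\partial_{x_i}$. They kill $f$ and $y$, so they do not move $I'$. By symmetry we obtain $\cD^{\mathrm{diag}}=\cK_z$. This proves ii) and iii).

The elements of $\cK_z$ come from varying $\tilde x$ and $\tilde y$. Hence all first order deformations have the form \eqref{model}. Now let $A'\to A$ have one-dimensional kernel, and take a deformation over $A'$ whose restriction to $A$ is given in the form \eqref{model}. Lifting $\tilde x,\tilde y,e,e'$ arbitrarily, we obtain a second lifting. The two differ by an element of $\cD_z$, which can be absorbed by modifying the lifted parameters. Assertion i) follows by induction on the length of $A$.
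\end{proof}

In both lemmas, a normal form over $A$ extends to a normal form of any lifting over $A'$. So the normal forms remain valid for deformations over $\bC[[t]]$, with parameters in $R[[t]]$.

\subsection{The smoothing parameters}

\begin{lemma}\label{Q}
We have $\cQ=\bigoplus_a\cQ_a$, with $\cQ_a\simeq\cO_{P_a}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{typeA} and \ref{typeB}, the sheaf $\cQ$ is a direct sum of line bundles $\cQ_a$ on the spaces $P_a$. Let $P=P_a$ and $\cN=\cN_{P|X}$. We compute $c_1(\cQ_a)$ away from the finitely many singular points of $X$. There $\cK\to\cO_X(3)$ is onto, so along $P$ we have
\begin{equation}\label{extseq}
0\to\cN\to\sExt^1_X(\cE,\cE)\to\cQ_a\to0.
\end{equation}
By adjunction $\det\cN$ is trivial. Since $\cE$ has projective dimension one,
\[
\sExt^1_X(\cE,\cE)\simeq\sExt^1_X(\cE,\cO_X)\otimes\cE\simeq\sExt^2_X(\cO_P(1),\cO_X)\otimes\cE\simeq\cE|_P(-1).
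\]
Restricting the sequence that defines $\cE$, we get
\[
0\to\cN^\vee\to\cE|_P(-1)\to\cU|_P(-1)\to\cO_P\to0.
\]
So $c_1(\cE|_P(-1))=0$, and therefore $c_1(\cQ_a)=0$.
\end{proof}

Fix trivializations of the sheaves $\cQ_a$. A section $\tau$ of $\cD$ defined near $P_a$ then gives a number $\varepsilon_a(\tau)\in H^0(\cQ_a)=\bC$.

\begin{proposition}\label{smoothing}
Consider a deformation of $(X,\cE)$ over $\bC[[t]]$ whose first order class $\tau\in H^0(\cD)$ satisfies $\varepsilon_a(\tau)\ne0$ for all $a$. Then its generic fibre is a smooth cubic with a locally free sheaf.
\end{proposition}

\begin{proof}
The locus where the family is not smooth, or the sheaf is not locally free, is closed. By properness and faithful flatness, it is enough to prove that it is contained in $\{t=0\}$ over the ring $R[[t]]$, for each closed point $z\in X$. For type (O) there is nothing to prove.

For type (A), write $\tilde y=y+t\eta$ and $\tilde f=f+tg$, so that
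\[
\tilde f=x\cdot\tilde y+t\,(g-x\cdot\eta).
\]
By assumption $g-x\cdot\eta$ is a unit. So $\tilde y$ has no zero on the set $\{\tilde f=0,\ t\ne0\}$, and its cokernel is locally free there.

For type (B), both $e$ and $e'$ are units times $t$. After inverting $t$ we can eliminate $v$ from \eqref{model}. By \eqref{cross}, the remaining relations are $\tilde y\cdot u=0$ and $\tilde fu=0$. The module is again the cokernel of $\tilde y$ on $\{\tilde f=0\}$. It is locally free because $\tilde x\cdot\tilde y=-ee'$ is invertible.

At a node of either type we have $\tilde f=\tilde x\cdot\tilde y+t^m\gamma$, where $(\tilde x,\tilde y)$ are relative coordinates, $\gamma$ is a unit and $m\in\{1,2\}$. Modulo the relative partial derivatives of $\tilde f$, the coordinates $\tilde x,\tilde y$ are multiples of $t^m$, so $\tilde f$ is a unit times $t^m$. Hence the family is smooth where $t\neq0$.
\end{proof}

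\subsection{Proof of Theorem \ref{thm5}}

We return to the Segre cubic $X$ and to the sheaf $\cE$ of \eqref{defE}.

\begin{proposition}\label{cohD}
We have $H^1(\cD)=0$ and $h^0(\cD)=55$. The map $(\varepsilon_a)\colon H^0(\cD)\to\bC^7$ is surjective.
\end{proposition}

\begin{proof}
The image of $\cK$ in $\cO_X(3)$ is given by the Jacobian ideal, and the kernel is the image under $\rho$ of the vector fields tangent to $X$. So Lemmas \ref{typeA} and \ref{typeB} give
\[
0\to\bigoplus_a\cN_{P_a|X}\to\cK\to\cI_{\Sigma|X}(3)\to0.
\]
The sheaf $\cN_{P_a|X}$ is the kernel of $df\colon\cO_{P_a}(1)^{\oplus3}\to\cO_{P_a}(3)$. This map is given by three quadrics whose common zeros form the finite set $\Sigma\cap P_a$. Their Koszul complex yields
\begin{equation}\label{koszul}
0\to\cO_{P_a}(-3)\to\cO_{P_a}(-1)^{\oplus3}\to\cN_{P_a|X}\to0,
\end{equation}
so $\cN_{P_a|X}$ has no cohomology. By Lemma \ref{nodes}, we get $H^1(\cK)=0$ and $h^0(\cK)=83-35=48$. We conclude by Lemma \ref{Q}.
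\end{proof}

By Lemmas \ref{endE}, \ref{typeA}, \ref{typeB} and Proposition \ref{cohD}, the hypotheses of Lemma \ref{localglobal} hold. So $\fM_5$ is smooth at $(X,\cE)$, of dimension $7+55=62$, and it has a tangent vector with all $\varepsilon_a\neq0$. Extend this vector to a formal arc. By Grothendieck's existence theorem, the arc is a deformation over $\bC[[t]]$. By Proposition \ref{smoothing}, its generic point lies in the open subspace of $\fM_5$ where the cubic is smooth and the sheaf is a rank two instanton bundle of charge $7$. Hence this open subspace is dense in the component through $(X,\cE)$.

The group $\PGL_7$ has dimension $48$ and acts on smooth cubics with finite stabilizers. This leaves $14$ moduli and completes the proof of Theorem \ref{thm5}.\qed

\section{Rank two instanton bundles on smooth cubic fourfolds}\label{s:four}

Let $X$ still denote the Segre cubic, and let $H=\{l=0\}$ be a general hyperplane. Then $Y=X\cap H$ is a smooth cubic fourfold containing the seven pairwise disjoint planes $\Pi_a=P_a\cap H$. The restriction $\cU_Y$ is a rank two Ulrich bundle, and $\cU_Y|_{\Pi_a}\simeq\cO_{\Pi_a}(1)^{\oplus2}$ by Proposition \ref{config}. We recall from \cite[\S9]{Bea} and \cite[\S4.1]{CFG} that
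\begin{equation}\label{UY}
c_2(\cU_Y)\,h^2=5,\qquad c_2(\cU_Y)^2=13,\qquad\big(\dim\Ext^i_Y(\cU_Y,\cU_Y)\big)_{0\le i\le4}=(1,0,1,0,0).
\end{equation}
Fix $0\le k\le7$ and define $\cG$ by
\begin{equation}\label{defG}
0\to\cG\xrightarrow{\iota}\cU_Y\xrightarrow{(\psi_a)}\bigoplus_{a=1}^k\cO_{\Pi_a}(1)\to0.
\end{equation}
This is an instanton sheaf of charge $k$. Near $\Pi_1,\dots,\Pi_k$ it coincides with $\cE|_Y$ and is of type (A), and elsewhere it is of type (O). We write $\cD_Y$ and $\cK_Y$ for the sheaves attached to the pair $(Y,\cG)$.

\subsection{Unobstructed instanton sheaves}

\begin{lemma}\label{planemoves}
Let $1\le a\le k$. Let $\tau$ be a section of $\cD_Y$ near $\Pi_a$ whose image in $\cO_Y(3)$ is a cubic form $g$. If $\varepsilon_a(\tau)=0$, then $g|_{\Pi_a}$ lies in the image of
\[
df\colon H^0(\cN_{\Pi_a|H})\to H^0(\cO_{\Pi_a}(3)).
\]
In other words, $\Pi_a$ deforms to first order inside the cubic $f+tg$.
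\end{lemma}

\begin{proof}
Near $\Pi_a$ the section $\tau$ lies in $\cK_Y$, so locally $\tau=\rho(\theta)$ and $g=\theta(f)$. By Lemma \ref{typeA}, the normal component $\theta(y)|_{\Pi_a}$ depends only on $\tau$. These components glue to a section of $\cN_{\Pi_a|H}$ which maps to $g|_{\Pi_a}$.
\end{proof}

\begin{proposition}\label{extG}
We have $\big(\dim\Ext^i_Y(\cG,\cG)\big)_{0\le i\le4}=(1,k,1,0,0)$.
\end{proposition}

\begin{proof}
The sheaves $\sExt^i_Y(\cG,\cG)$ vanish for $i\ge2$. We claim that $\sExt^1_Y(\cG,\cG)$ has no cohomology. By \eqref{extseq}, its summand supported on $\Pi_a$ is an extension of $\cO_{\Pi_a}$ by $\cN_{\Pi_a|Y}$. The restriction of \eqref{koszul} to $\Pi_a$ shows that the only non-zero cohomology group of $\cN_{\Pi_a|Y}$ is $H^1\simeq\bC$. So we have to prove that the connecting map
\[
\partial\colon H^0(\cO_{\Pi_a})\to H^1(\cN_{\Pi_a|Y})
\]
is non-zero.

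Here we use the fivefold. By Proposition \ref{cohD}, there is a first order deformation $\tau$ of $(X,\cE)$ with $\varepsilon_a(\tau)\ne0$. We choose it independently of $H$ and write $f+tg$ for its equation. Lemma \ref{typeA} shows that $g$ is non-zero at the two points of $Z\cap P_a$, since $x$ vanishes there. The same lemma shows that the restriction $\tau_Y$ of $\tau$ to $H$, a section of $\cD_Y$ near $\Pi_a$, has $\varepsilon_a(\tau_Y)\ne0$.

Suppose that $\partial=0$. Subtracting from $\tau_Y$ a section of $\sExt^1_Y(\cG,\cG)$, we can then make $\varepsilon_a$ vanish without changing $g$. Let $Q_1,Q_2,Q_3$ be the quadrics on $P_a$ given by $df$. By Lemma \ref{planemoves}, there is a quadric $Q$ such that
\[
g|_{P_a}\equiv l\,Q\pmod{Q_1,Q_2,Q_3}.
\]
The quadrics $Q_i$ cut out the set $\Gamma=\Sigma\cap P_a$, which consists of $2+6=8$ distinct points. Fix vectors representing them. By the Cayley-Bacharach theorem, there are non-zero constants $\lambda_z$ such that $\sum_{z\in\Gamma}\lambda_zQ'(z)=0$ for every quadric $Q'$. Hence
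\[
\sum_{z\in\Gamma}\lambda_z\frac{g(z)}{l(z)}=0.
\]
As a rational function of $l$, the left-hand side has a pole along the hyperplane $l(z)=0$ for $z\in Z\cap P_a$. So it does not vanish for general $l$. This contradiction proves the claim.

It follows that $\Ext^i_Y(\cG,\cG)=H^i(\sEnd(\cG))$. As in Lemma \ref{endE}, we have
\[
0\to\sEnd(\cG)\to\sEnd(\cU_Y)\to\bigoplus_{a=1}^k\cO_{\Pi_a}\to0,
\]
and we conclude by \eqref{UY}.
\end{proof}

The next lemma is a special case of the semiregularity of unobstructed instantons \cite[\S4.3]{CFG}. We give a direct argument, based on the linkage class of \cite{KM}.

\begin{lemma}\label{semireg}
The map $\sigma^\cG$ is injective.
\end{lemma}

\begin{proof}
By Proposition \ref{extG}, it suffices to show that $\sigma^\cG\ne0$. Let $\nu$ generate $H^1(\cT_Y\otimes\omega_Y)=H^3(\Omega_Y)^\vee$. Under Serre duality, the linear form $\sigma^\cG$ corresponds, up to a non-zero scalar, to the class
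\[
\ell_\cG=\nu\lrcorner\At(\cG)\in\Ext^2_Y(\cG,\cG\otimes\omega_Y).
\]
The same holds for $\cU_Y$. By \eqref{UY}, the primitive part of $\ch_2(\cU_Y)$ is non-zero. So \eqref{perfect} and Theorem \ref{BF} i) give $\sigma^{\cU_Y}\neq0$, that is, $\ell_{\cU_Y}\ne0$.

Composition with $\iota$ is injective on $\Ext^2_Y(\cU_Y,\cU_Y\otimes\omega_Y)$, because
\[
\Ext^2_Y(\cO_{\Pi_a}(1),\cU_Y\otimes\omega_Y)\simeq H^2(\cU_Y^\vee(1)|_{\Pi_a})^\vee=H^2(\cO_{\Pi_a}^{\oplus2})^\vee=0.
\]
By naturality of the Atiyah class, $(\iota\otimes1)\circ\ell_\cG=\ell_{\cU_Y}\circ\iota\ne0$. Hence $\ell_\cG\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

Put
\[
c=c_2(\cG(-1))=c_2(\cU_Y(-1))+[\Pi_1]+\dots+[\Pi_k],
\]
so that $\ch_2(\cG)=h^2-c$. By \eqref{UY}, the class $c_2(\cU_Y(-1))$ has degree $2$ and square $6$. It is orthogonal to each plane $\Pi_a$, on which $\cU_Y(-1)$ is trivial. The planes are disjoint and have self-intersection $3$. Therefore
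\[
c\cdot h^2=k+2,\qquad c^2=3(k+2),\qquad c\cdot[\Pi_a]=3\quad(1\le a\le k).
\]
The Gram determinant of $h^2,c$ is $\delta(k)$, and that of $h^2,c,[\Pi_a]$ is $3(k+1)(7-k)$.

Let $S\subset|\cO_H(3)|$ be the germ at $Y$ of the locus where $c$ stays of type $(2,2)$. If $k=7$, the Hodge-Riemann relations give $c=3h^2$, so $S$ is a full neighbourhood of $Y$. If $k\le6$, the primitive part of $c$ is non-zero. Then \eqref{perfect} shows that $S$ is a smooth hypersurface, with tangent space $\{g\mid\kappa_g\lrcorner c=0\}$. In this case the lattice $\langle h^2,c\rangle$ is saturated. Otherwise its saturation would have discriminant at most $20/4=5$, whereas these discriminants are at least $8$ on a smooth cubic \cite{Has}. So $S$ is contained in the irreducible divisor of cubics lying over $\cC_{\delta(k)}$, and is Zariski dense in it.

By Lemma \ref{semireg} and Theorem \ref{BF} ii), the sheaf $\cG$ extends to a flat family $(\cG_s)_{s\in S}$. We show that its general member is locally free. The primitive part of $[\Pi_a]$ is non-zero. For $a\le k\le6$ it is not proportional to that of $c$, by the second Gram determinant. So, by \eqref{perfect}, a general tangent vector $g$ to $S$ satisfies
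\[
\kappa_g\lrcorner[\Pi_a]\ne0\qquad\text{for }1\le a\le k.
\]
By Theorem \ref{BF} i), applied to $\cO_{\Pi_a}$, none of these planes deforms to first order inside $f+tg$. Restrict the family to an arc in $S$ with tangent vector $g$, and let $\tau\in H^0(\cD_Y)$ be its first order class. Lemma \ref{planemoves} gives $\varepsilon_a(\tau)\ne0$ for $1\le a\le k$. By Proposition \ref{smoothing}, the sheaf at the generic point of the arc is locally free. Hence $\cG_s$ is a vector bundle for $s$ outside a proper analytic subset of $S$.

For such $s$ close to the origin, $\cG_s$ is a rank two instanton bundle of charge $k$. By semicontinuity, the dimensions in Proposition \ref{extG} can only drop. The group $\Ext^2(\cG_s,\cG_s)$ is non-zero by \cite[Lemma 4.8]{CFG}, and $\chi(\cG_s,\cG_s)$ is constant, so the dimensions are unchanged. Thus $\cG_s$ is unobstructed. By \cite[Theorem 1.1]{CFG}, an unobstructed instanton is a smooth point of its moduli space, which therefore has dimension $k$ at $\cG_s$.

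Finally, the pairs with these properties form an open subset of a finite type neighbourhood of $(Y,\cG)$ in $\fM_4$. Its image in $|\cO_H(3)|$ is constructible and contains a non-empty open subset of $S$. So it contains a dense Zariski open subset of the divisor lying over $\cC_{\delta(k)}$ if $k\le6$, and of $|\cO_H(3)|$ if $k=7$.\qed

\section{Rank two instanton bundles on hypersurfaces of higher dimension}\label{s:higher}

We finish with the numerical restrictions in dimension at least five.

\begin{proof}[Proof of Theorem \ref{thm6}]
Let $\cE$ be a rank two instanton bundle of charge $k$ on a smooth hypersurface $i\colon X\hookrightarrow\bP^{n+1}$ of degree $d\ge2$, with $n\ge5$. By the Lefschetz theorem, $c_1(\cE)^2-4c_2(\cE)=\Delta h^2$ for some integer $\Delta$. Hence
\[
\ch(i_*\cE)=(1-e^{-dh})\cdot2e^{(d-1)h/2}\cosh\big(\sqrt\Delta\,h/2\big).
\]
The Hilbert polynomial of $\cE$ is determined by its leading coefficient and by its values at $-1,\dots,-n$, which are given by \eqref{instanton}. It follows that $i_*\cE$ has the same Chern character as
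\[
-k[\cO(1)]+(2d+3k)\big([\cO]-[\cO(-1)]\big)+k[\cO(-2)].
\]
Multiply both expressions by $e^{h/2}$ and compare the coefficients of $h^j$. For odd $j\le n+1$, we obtain
\[
(d+\sqrt\Delta)^j+(d-\sqrt\Delta)^j=2d-(3^j-3)k.
\]
Put $D=d^2$ and $\mu=12k/d$. For $j=3,5,7$ these equations read
\begin{align}
D+3\Delta&=1-\mu,\label{j3}\\
D^2+10D\Delta+5\Delta^2&=1-10\mu,\label{j5}\\
D^3+21D^2\Delta+35D\Delta^2+7\Delta^3&=1-91\mu,\label{j7}
\end{align}
the last one being required only if $n\ge6$.

If $d=3$, then \eqref{j3} and \eqref{j5} give $\Delta(\Delta+12)=0$. The value $\Delta=0$ leads to $k=-2$. So $\Delta=-12$ and $k=7$.

Assume $n\ge6$. Eliminating $\mu$, we find that the following two expressions vanish:
\begin{align*}
F&=D^2+10D\Delta+5\Delta^2-10D-30\Delta+9,\\
G&=D^3+21D^2\Delta+35D\Delta^2+7\Delta^3-91D-273\Delta+90.
\end{align*}
They satisfy the identity
\[
7(\Delta+3D+6)F-5G=8(D-1)\big(7(2D-3)\Delta+(D-9)(2D-1)\big).
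\]
Since $D\ge4$, this determines $\Delta$. Substituting it into \eqref{j3}, we get
\[
\mu=-\frac{2(4D-1)(D+3)}{7(2D-3)}<0,
\]
which contradicts $k\ge0$.
\end{proof}

\begin{question}
For $n=5$, equations \eqref{j3} and \eqref{j5} force $5d^4-25d^2+45$ to be a perfect square. The first solutions with $d\geq2$ are $(d,k)=(2,1)$, $(3,7)$, $(6,77)$ and $(11,506)$. The first is realized by the Cayley bundle and the second by Theorem \ref{thm5}. Is there a smooth Steiner-Pfaffian fivefold of degree $6$ or $11$?
\end{question}

\end{document}
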